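\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{\mathfrak g}
\newcommand\kf{\mathfrak k}
\newcommand\f{\mathfrak f}
\newcommand\af{\mathfrak a}
\newcommand\cf{\mathfrak c}
\newcommand\lf{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\z{\mathfrak z}
\newcommand\so{\mathfrak{so}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\slf{\mathfrak{sl}}
\newcommand\C{\mathbb C}
\newcommand\W{\mathcal W}
\newcommand\Pa{\mathcal P}
\newcommand\E{\mathcal E}
\newcommand\A{\mathcal A}
\newcommand\Kc{\mathcal K}
\newcommand\gr{\operatorname{gr}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Ind{\operatorname{Ind}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\title{Commutative quotients of $W$-algebras and their classical limits}
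\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\W$ be the finite $W$-algebra of a nilpotent element $e$ in a semisimple Lie algebra $\g$. Losev proved that $\W$ has a one-dimensional representation when $\g$ is classical, and this is now known in general. We describe the scheme of such representations for all $\g$ and $e$. It is reduced, which answers a question of Premet, and its irreducible components are affine spaces. Its associated graded scheme is the scheme of zeros of the Poisson bivector on the Slodowy slice. For simple $\g$ the latter scheme is non-reduced for exactly fourteen orbits.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The base field is $\C$.

\subsection{Commutative quotients of $W$-algebras}
Let $\g$ be a semisimple Lie algebra with adjoint group $G$, and let $(e,h,f)$ be an $\slf_2$-triple in $\g$. Write $Q$ for its centralizer in $G$ and put $\Gamma=Q/Q^\circ$. The Slodowy slice $S=e+\g^f$ is a Poisson variety. The algebra $\C[S]$ is graded, a vector of $h$-weight $n$ in $\g^e$ having degree $n+2$. The $W$-algebra $\W$ is a filtered algebra with $\gr\W=\C[S]$, see \cite{GG},\cite{L1}.

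\begin{defi}
Let $\W^{ab}$ be the quotient of $\W$ by the ideal generated by all commutators, and let $\E=\Spec\W^{ab}$. Let $\Pa=\Pa(\g,e)$ be the quotient of $\C[S]$ by the ideal generated by all Poisson brackets.
\end{defi}

Thus $\E$ is the scheme of one-dimensional representations of $\W$, and there is a natural epimorphism $\Pa\to\gr\W^{ab}$. As a set, $\Spec\Pa$ is the intersection of $S$ with the sheets of $\g$ through $e$. By Katsylo \cite{K}, a sheet of rank $r$ contributes one $\Gamma$-orbit of $r$-dimensional components, and each $G$-orbit in it contributes one $\Gamma$-orbit of points.

Losev proved that $\E\neq\varnothing$ for classical $\g$, \cite[Theorem 1.2.3]{L1}. This was extended to all $\g$ in \cite{P1},\cite{GRU},\cite{L3},\cite{P2}. We use the following two later results.

\begin{Thm}[Premet, {\cite[Theorem 1.2]{P1}}, \cite{P2}]\label{Thm:Premet}
For every $d$, the scheme $\E$ has at least as many $d$-dimensional irreducible components as $\Spec\Pa$.
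\end{Thm}

\begin{Thm}[Topley, {\cite[Section 8]{T}}]\label{Thm:Topley}
If $\g$ is classical, then $\Pa$ is reduced.
\end{Thm}

Premet asked in \cite{P1} whether $\W^{ab}$ is always reduced. Theorem \ref{Thm:Topley} settles this for classical $\g$. For exceptional $\g$, Premet and Topley \cite{PT} proved that $\W^{ab}$ is a polynomial algebra if $e$ is induced and lies in a single sheet, leaving out six orbits. Rigid orbits were treated in \cite{GRU},\cite{P2},\cite{PS}. Brown and Goodwin \cite{BG} computed the variety underlying $\E$ in types $G_2,F_4,E_6$. These works do not determine $\W^{ab}$ for the orbits in $E_7$ and $E_8$ that lie in several sheets.

\subsection{Main results}
\begin{Thm}\label{Thm:main}
For every semisimple $\g$ and every nilpotent $e\in\g$ the following holds.
\begin{itemize}
\item[(i)] The epimorphism $\Pa\to\gr\W^{ab}$ is an isomorphism.
\item[(ii)] The algebra $\W^{ab}$ is reduced.
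\item[(iii)] Every irreducible component of $\E$ is an affine space.
\end{itemize}
\end{Thm}

Since $\Pa\ne0$, assertion (i) strengthens the existence of a one-dimensional representation. One cannot deduce the theorem from an extension of Theorem \ref{Thm:Topley} to all types, because that extension is false. Our second result says exactly where it fails. Let $\ell(\E)$ be the sum of $q^{\dim Y}$ over the irreducible components $Y$ of $\E$.

\begin{Thm}\label{Thm:14}
Let $\g$ be simple. Then $\Pa$ is non-reduced precisely for the fourteen orbits of Table \ref{T:14}, and for them $\ell(\E)$ is given by the table. For every other orbit, $\E$ and $\Spec\Pa$ have the same number of components in each dimension.
\end{Thm}

\begin{longtable}{|p{10.5cm}|l|}
\caption{The fourteen orbits}\label{T:14}\\ \hline
Orbit&$\ell(\E)$\\ \hline
$\widetilde A_1$ in $G_2$; $\widetilde A_2+A_1$ in $F_4$; $(A_3+A_1)'$ in $E_7$; $A_3+A_1$, $A_5+A_1$, $D_5(a_1)+A_2$ in $E_8$ (all rigid)&$2$\\ \hline
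$A_3+A_1$ in $E_6$&$q+1$\\
$D_6(a_2)$ in $E_7$&$q^2+q$\\
$E_7(a_2)$ in $E_8$&$q^3+q^2$\\
$D_7(a_1)$ in $E_8$&$q^3+q^2+q$\\ \hline
$C_3(a_1)$ in $F_4$; $D_6(a_2)$, $E_6(a_3)+A_1$ in $E_8$&$q+3$\\
$E_7(a_5)$ in $E_8$&$7q+4$\\ \hline
\end{longtable}

The proofs go case by case. They use the existence results above and the published computer calculations of \cite{dG},\cite{dGE},\cite{PT},\cite{BG}, but no new ones.

\subsection{The content of the paper}
Section \ref{S:P} introduces a numerical invariant that can only grow under degeneration, and gives several ways of producing relations in $\Pa$. In Section \ref{S:ord} we treat the orbits outside Table \ref{T:14}, by comparing quadratic relations with the list of sheets. This strategy is the one used in \cite{T}. Section \ref{S:14} treats the fourteen orbits. There we bound the nilradical of $\Pa$ and construct enough representations to attain the bound. The geometry behind that section is due to Fu, Juteau, Levy and Sommers, \cite{F1},\cite{F2}.

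\subsection{Notation and conventions}
We identify $\g$ with $\g^*$ by an invariant form $(\cdot,\cdot)$. Orbits have their Bala--Carter labels. The types of $e$ in the centralizers of elements of $Q$ are taken from \cite{So}. For an element of an orthogonal Lie algebra we list one eigenvalue from each pair $\pm\lambda$.

\smallskip
\begin{tabular}{ll}
$M(i)$, $M_R$& the $h$-weight space of weight $i$ in $M$, and $M\otimes R$.\\
$V_n$& the simple $\slf_2$-module of highest weight $n$.\\
$\m$& the maximal graded ideal of $\Pa$.\\
$\cf=\cf_e$& $\g^e/[\g^e,\g^e]=\m/\m^2$.\\
$I_s$& the ideal of $\Pa$ generated by all $y-sy$, for $s\in Q$.\\
$\omega$& a primitive cube root of unity.
\end{tabular}
\smallskip

By \emph{generators} of $\Pa$ we mean homogeneous elements that form a basis of $\cf$.

\section{The algebra $\Pa$}\label{S:P}
\subsection{Counting components}
Let $A$ be a finitely generated commutative algebra and $M$ a finitely generated $A$-module. Let $M_{\leqslant d}$ be the largest submodule of dimension at most $d$, and $n_d(M)$ the sum of its lengths at the primes of dimension $d$. Put $\ell(M)=\sum n_d(M)q^d$, compare with \cite{STV}. We order polynomials by their values at $q\gg0$. For a submodule $N\neq0$ we have
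\begin{equation}\label{eq:ell}
\ell(M/N)<\ell(M)\leqslant\ell(N)+\ell(M/N).
\end{equation}
Indeed, passing to $M/N$ preserves $n_d$ for $d>\dim N$ and lowers it for $d=\dim N$. The second inequality holds because $M\mapsto M_{\leqslant d}$ is left exact.

\begin{defi}
We say that $A$ is \emph{bounded by} a polynomial $\lambda$ if $\ell(A)\leqslant\lambda$ and, in the case of equality, $A/\mathfrak p$ is a polynomial algebra for every associated prime $\mathfrak p$.
\end{defi}

For example, the coordinate ring $A$ of a union of linear subspaces is bounded by $\ell(A)$. By (\ref{eq:ell}), bounds pass to quotients. Also, if $A$ has a chain of ideals with cyclic factors $A/I_j$ bounded by $\lambda_j$, then $A$ is bounded by $\sum\lambda_j$.

\begin{Lem}\label{Lem:gr}
Let $A$ have an ascending filtration such that $\gr A$ is finitely generated by elements of positive degree. If $\gr A$ is bounded by $\lambda$, then so is $A$.
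\end{Lem}
\begin{proof}
The ideal $\gr(A_{\leqslant d})$ has dimension at most $d$. Its $d$-cycle is the sum of the nonzero effective cycles $[\gr(A/\mathfrak p)]$, each taken with the length of $A_{\leqslant d}$ at the $d$-dimensional prime $\mathfrak p$. Hence $n_d(A)\leqslant n_d(\gr A)$.

Suppose $\ell(A)=\lambda$. Then each of these cycles is a single associated prime of $\gr A$ with multiplicity one. By Krull's theorem for the Rees algebra, $\gr(A/\mathfrak p)$ is equidimensional. So it is generically reduced and its reduction is a polynomial algebra. It is then reduced by Hironaka's lemma \cite[III.9.12]{H}. Thus $A/\mathfrak p$ is a polynomial algebra.
\end{proof}

The lemma applies to the $I$-adic graded algebra $\gr_I\Pa$ whenever $I$ is generated by some of the generators: lower the degrees of these generators by one. Call $e$ \emph{ordinary} if $\Pa$ is bounded by $\ell(\Pa_{red})$. In that case $\Pa$ is reduced.

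\begin{Prop}\label{Prop:red}
Suppose $\Pa$ is bounded by $\lambda$ and $\ell(\E)\geqslant\lambda$. Then Theorem \ref{Thm:main} holds for $e$, and $\ell(\E)=\ell(\Pa)=\lambda$. In particular, Theorem \ref{Thm:main} holds for ordinary $e$.
\end{Prop}
\begin{proof}
All the inequalities
$\ell(\W^{ab}_{red})\leqslant\ell(\W^{ab})\leqslant\ell(\gr\W^{ab})\leqslant\ell(\Pa)\leqslant\lambda$
are equalities. So (i) and (ii) follow from (\ref{eq:ell}), and (iii) from Lemma \ref{Lem:gr}. For the last claim use Theorem \ref{Thm:Premet}.
\end{proof}

\subsection{Rank conditions}
Let $\kf$ be a reductive subalgebra containing $e,h,f$, let $M$ be a finite dimensional $\kf$-module, and $R$ a commutative algebra. For $x\in e+\kf(\leqslant0)_R$, induction on weights gives $M_R=x(fM_R)\oplus M^f_R$. We call $x$ \emph{flat on} $M$ if $xM_R\cap M^f_R=0$. Equivalently, the cokernel of $x$ is free of rank $\dim M^f$. For $R=\C$ this says that $\dim\ker x\geqslant\dim M^f$.

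The Poisson bivector of $S$ at $x$ is the Schur complement of the invertible block $[f,\g]$ in the form $(x,[\cdot,\cdot])$. So $x\in S(R)$ is a point of $\Spec\Pa$ if and only if it is flat on $\g$. Suppose that $\kf$ is the fixed subalgebra of a reductive subgroup of $Q$. Then the fixed subscheme of $\Spec\Pa$ is cut out in $\Spec\Pa(\kf,e)$ by flatness on the other $\kf$-summands of $\g$. The group $Q^\circ$ acts trivially on $\Pa$, because its action on $S$ is Hamiltonian. So, for a subgroup of $Q^\circ$, the algebra $\Pa$ is a quotient of $\Pa(\kf,e)$. This applies to Levi subalgebras and to $E_7\subset E_8$.

\begin{Lem}\label{Lem:det}
Suppose $e$ is distinguished in $\kf$ and the center of $\kf$ acts on $M$ by scalars. Let $x\in e+\kf^f_R$ be flat on $M$, and let $V_n$, $n\leqslant2$, be an $\slf_2$-summand of $M$. Then the compression of $x$ to $V_n$ has determinant zero.
\end{Lem}
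\begin{proof}
Let $v$ be the highest vector of $V_n$. There is a unique $v'\in v+fM_R$ with $xv'\in M^f_R$, and flatness gives $xv'=0$. The $V_n$-component of $xv'$ is a polynomial of degree $2n+2\leqslant6$ in the coordinates of $x$. It is a nonzero multiple of the determinant, plus terms at least quadratic in the non-central coordinates. These coordinates have degree at least $4$, so there are no such terms.
\end{proof}

Let $s\in Q$ have finite order, let $R$ be a graded quotient of $\Pa/I_s$, and let $x\in S(R)$ be the tautological point. Write $\g=\g^s\oplus\g^-$, and accordingly $\z=\z^+\oplus\z^-$ for the centralizer of $x$ in $\g_R$. It projects isomorphically onto $\g^e_R$. We grade $\g_R$ by the sum of the $h$-weight and the degree in $R$, so that $x$ has weight $2$.

\begin{Lem}\label{Lem:conormal}
The module $(I_s/I_s^2)\otimes_\Pa R$ is a quotient of $\z^-/[\z^+,\z^-]$.
\end{Lem}
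\begin{proof}
First let $x$ be the tautological point over $\Pa$. The map $\xi\mapsto(dx,\xi)$ sends its centralizer onto $\Omega_\Pa$. It kills commutators, since
$(dx,[\xi,\eta])=-([x,d\xi],\eta)=(d\xi,[x,\eta])=0$.
Now change the base to $R$. The non-invariant part of $\Omega_\Pa/I_s\Omega_\Pa$ is $I_s/I_s^2$, which gives the claim.
\end{proof}

\subsection{Two Jordan blocks}
Let $\kf=\so(U)$, where $U=U_1\oplus U_2$ is a sum of Jordan blocks of $e$ of sizes $2m+1>2n+1>1$, with lowest vectors $v_1,v_2$. Let $x_i$ lie in the Kostant slice of $\so(U_i)$, and let $z\chi(z)$ be the characteristic polynomial of $x_2$. Define $y(z)$ by $(z-x_2)y(z)=z\chi(z)v_2$ and put $k=y(0)$. Then $x_2k=0$, and $(k,y(z))=(k,v_2)\chi(z)$, where $(k,v_2)$ is a nonzero constant.

\begin{Lem}\label{Lem:two}
The tautological point over $\Pa(\kf,e)$ is conjugate to an element
$$x=x_1+x_2+\theta\,v_1\wedge k,$$
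which commutes with $x_2$. Its eigenvalues are $(\mu_1,\mu_1,\ldots,\mu_n,\mu_n,\nu_0,\ldots,\nu_{m-n})$, where $\chi(z)=\prod(z^2-\mu_i^2)$ and $\theta$ is proportional to $\prod\nu_i$. The algebra $\Pa(\kf,e)$ is the algebra of invariants of $W(B_n)\times W(D_{m-n+1})$ in $\mu,\nu$. If $x-t$ is flat on $U$ for a scalar $t$, then $t\chi(t)=\theta\chi(t)=0$.
\end{Lem}
\begin{proof}
The elements $x_1+x_2+v_1\wedge u$, $u\in U_2$, form a graded transverse slice, which unipotent conjugation identifies with the Slodowy slice. Let $\chi_1$ be the characteristic polynomial of $x_1$. That of $x$ is $\chi(z)(z\chi_1(z)+\kappa\theta^2\chi(0))$ with a constant $\kappa\neq0$. Require the second factor to be divisible by $\chi$. This gives a closed subvariety $\C^{m+1}$ with the stated coordinates. Its general point is semisimple with centralizer $\gl_2^n\times\gl_1^{m-n+1}$, of dimension $\dim\kf^e$. So it lies in $\Spec\Pa(\kf,e)$. It is the whole scheme, because $\dim\kf^e/[\kf^e,\kf^e]=m+1$, see \cite{PT}. For the last claim apply $x-t$ to $y(t)$.
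\end{proof}

The nilpotent part of any such $x$ is Richardson for $\gl_2^n\times\gl_1^{m-n+1}$ in the centralizer of the semisimple part.

\subsection{Two-dimensional slices}\label{SS:slice}
Let $e'$ be nilpotent with $\dim Ge'=\dim Ge-2$, and let $S'$ be its Slodowy slice. Let $\af\cong\slf_2$ centralize the triple of $e'$. We view its standard basis $E,H,F$ as functions on $S'$. Suppose that $x\in S'\cap Ge$ satisfies $E(x)=1$ and $H(x)=F(x)=0$.

The formal Darboux--Weinstein theorem gives a Poisson epimorphism
$$\pi:\C[S']^\wedge_x\to\widehat\Pa[[E-1,H]],$$
and the completion $\widehat\Pa$ is the Poisson center of the target. This center is canonically the algebra of $\g$-invariant formal functions at $x$ on the scheme where $\operatorname{ad}$ has rank $\dim Ge$. So the identification is equivariant for all symmetries fixing $x$, and $G_x^\circ$ acts trivially.

We say that $g\in\g^{e'}$ has \emph{type} $(n,m)$ if it has weight $n$ for the triple of $e'$ and is a highest vector of weight $m$ for $\af$. The elements
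$$w=\pi(H^2+4EF),\qquad c_g=\pi(g)E^{-m/2}$$
commute with $E$ and $H$, so they lie in $\widehat\Pa$. The grading of $\C[S']$ by degree minus $H$-weight defines an action of $\C^\times$ that fixes $x$. Hence $w$ and $c_g$ lie in $\Pa$ and have degrees $4$ and $n+2-m$.

\begin{Lem}\label{Lem:slice}
Suppose the Lie algebra $\g^{e'}$ is generated by $\af$ and by vectors $g_i$ of types $(n_i,m_i)$.
\begin{enumerate}
\item $\Pa$ is generated by $w$ and the $c_{g_i}$.
\item If $g$ has type $(n,m)$ with $m$ odd, then $w^{(m+1)/2}c_g=0$.
\item Suppose $x=e=e'+e_0$ with $e_0\in\af$, and every odd $m_i$ equals $1$. Let $s\in Q$ be the image of $-1\in\operatorname{SL}_2$. Then $wI_s=0$, and the class of $w$ in $\cf$ is a nonzero multiple of that of $e_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The linear part of the bracket on $\C[S']$ is the bracket of $\g^{e'}$. So $\af$ and the $g_i$ generate $\C[S']$ as a Poisson algebra. Their images lie in the closed Poisson subalgebra generated by $w$, the $c_{g_i}$, $E$ and $H$. This proves (1).

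We have $\exp(z\{F,\cdot\})\pi(g)=c_g(E-zH-z^2F)^{m/2}$, and this is a polynomial in $z$ of degree at most $m$. At $E=1$, $H=0$ it becomes $c_g(1-wz^2/4)^{m/2}$. The coefficient of $z^{m+1}$ gives (2).

In (3), $s$ fixes $w$ and multiplies $c_{g_i}$ by $(-1)^{m_i}$, so (1) and (2) give $wI_s=0$. The differential of $H^2+4EF$ at $x$ is $4F$, a multiple of $e_0$.
\end{proof}

\section{Ordinary orbits}\label{S:ord}
In this section we show that every orbit of a simple $\g$ outside Table \ref{T:14} is ordinary.

For classical $\g$ this follows from Theorem \ref{Thm:Topley}. Indeed, the sheets are smooth by \cite{IH}, so they meet $S$ in smooth cones, that is, in affine spaces.

Let $\g$ be exceptional. If $e$ lies in a sheet of rank $\dim\cf$, then $\Pa$ is a polynomial algebra. By \cite{dG}, this covers all orbits outside Table \ref{T:14} that lie in a single sheet. The other orbits are listed in Tables \ref{T:2} and \ref{T:3}. The $h$-weights on $\cf$ are from \cite{dG}, and the ranks of the sheets are from \cite{dGE},\cite{PT}. The first rank listed is $\dim\cf^\Gamma$. By \cite[Theorem 4]{PT} it also equals $\dim\E^\Gamma$, so $(\Spec\Pa)^\Gamma$ is an affine space of this dimension.

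\subsection{Component groups of order two}
\begin{longtable}{|l|l|l|l|l|}
\caption{Orbits with $\Gamma=S_2$}\label{T:2}\\ \hline
$\g$&$e$&weights&ranks&$e'$\\ \hline
$F_4$&$F_4(a_2)$&2,2,2&2,2&$C_3$\\
$E_6$&$E_6(a_3)$&2,2,2,4,4&3,4&$A_5$\\
$E_7$&$E_7(a_3)$&2,2,4,6,8,10&4,5&$D_6$\\
$E_7$&$E_7(a_4)$&2,2,2,2&3,2&$D_6(a_1)$, $D_5+A_1$\\
$E_8$&$E_8(a_3)$&2,2,8,10,14,16,22&5,6&$E_7$\\
$E_8$&$E_8(a_5)$&2,2,2,10,10&3,4&$D_7$\\
$E_8$&$E_8(b_4)$&2,2,4,6,10&4,3&$E_7(a_1)$\\ \hline
$F_4$&$F_4(a_1)$&2,4,6,10&3,3&\\
$E_7$&$E_6(a_1)$&0,2,4,6,10&3,4&\\
$E_8$&$E_8(a_4)$&2,4,6,8,10,14&4,5&\\ \hline
$E_7$&$A_4$&0,2,6&2,2&\\
$E_7,E_8$&$A_3+A_2$&0,2&1,1&\\
$E_8$&$D_5+A_2$&0,2,2&2,1&\\
$E_8$&$D_7(a_2)$&0,2,6&2,2&\\ \hline
$E_7,E_8$&$E_6(a_3)$&2,2,2&2,2&\\
$E_8$&$E_7(a_4)$&2,2,2&2,2&\\
$E_8$&$E_6(a_1)$&2,4,6,10&3,3&\\ \hline
\end{longtable}

\begin{Prop}
The orbits of Table \ref{T:2} are ordinary.
\end{Prop}
\begin{proof}
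Let $r_1,r_2$ be the ranks. Choose generators that are even or odd under $\Gamma$. It suffices to find $\dim\cf-r_2$ even generators whose products with all odd generators vanish in $\Pa$ or in some $\gr_I\Pa$. Then $\Pa$ is bounded by $q^{r_1}+q^{r_2}$. We need two such generators for $E_7(a_4)$ in $E_7$, for $E_8(b_4)$ and for $D_5+A_2$, and one in the other cases.

In types $F_4,E_7,E_8$ every element is conjugate to its negative. By Katsylo's theorem the even generators therefore have degrees divisible by $4$. This determines the parities in Steps 2 and 3.

\emph{Step 1.} Consider the rows with an entry $e'$. Here $e=e'+e_0$ is distinguished, and $Ge'$ has codimension $2$. For $e'=D_7$ and $D_5+A_1$, the algebra $\af$ is the $\so_3$ of the short block of $(13,3)$ in $\so_{16}$, respectively of $(9,3)$ in $\so_{12}$. In the other cases $\af$ is a long root $\slf_2$. The weights of $\af$ on $\g$ are at most $2$, and $\cf(2)=\g^e(2)$. So Lemma \ref{Lem:slice}(3) gives one generator for each $e'$. For $E_7(a_4)$ the two are independent, as they lie in different factors of $\so_{12}+\slf_2$.

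\emph{Step 2.} Consider $F_4(a_1)$, $E_6(a_1)$ in $E_7$, $E_8(a_4)$ and $E_8(b_4)$. Let $\phi$ be the generator of top degree and $I$ the ideal of the other generators, so that $R=\Pa/I=\C[\phi]$. We show by Lemma \ref{Lem:conormal} that $\phi t\in I^2$ for all odd generators $t$. By homogeneity we may compute at $\phi=1$, and we may rescale $\phi$.

For $F_4(a_1)$, $e$ is regular in $\g^s=\so_9$, and $\g^-$ is the spin module. For degree reasons $x$ has eigenvalues $(1,\omega,\omega^2,0)$. The element $x^3\in\z^+$ acts on the plane $\z^-$ with eigenvalues $\pm3/2$. So its square acts as $9\phi/4$.

For $E_6(a_1)$, $e$ is regular in $\g^s=\slf_8$, $\g^-=\Lambda^4\C^8$, and $x$ has characteristic polynomial $z^2(z^6-\phi)$. The quadruples of eigenvalues with sum zero are $\{\pm\zeta,0,0\}$, their complements, and $\{\zeta,\omega\zeta,\omega^2\zeta,0\}$, where $\zeta^6=1$. There are eight of them, and $\z^-$ has rank $8$. So the operators $D_j$ by which $x^j\in\z^+$ act on $\z^-$ are diagonal, with the power sums as eigenvalues. Hence $D_2D_4/4+D_3^2/9=\phi$.

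For $E_8(a_4)$, $e$ is regular in $\g^s=\so_{16}$, and $\g^-$ is a half-spin module. The module $\z^-$ has a basis $y_j$ of weights $j=4,8,10,14,16,18,22,28$, which are distinct modulo $16$. It suffices to show that $g=x^3$ is invertible on $\z^-$ at $\phi=1$. For then $gy_{14}$ and $gy_{18}$ are nonzero multiples of $\phi y_4$ and $\phi y_8$.

The eigenvalues of $x$ are $\alpha\zeta^j,\beta\zeta^j$, $0\leqslant j\leqslant3$, where $\zeta$ is a primitive eighth root of unity and $(\alpha,\beta)\neq0$. If $g$ is not invertible, then
$$\alpha A(\zeta)+\beta B(\zeta)=\alpha^3A(\zeta^3)+\beta^3B(\zeta^3)=0$$
for some polynomials $A,B$ of the form $\pm1\pm z\pm z^2\pm z^3$. We have $|A(\zeta)|^2=4\pm2\sqrt2$ and $|A(\zeta^3)|^2=4\mp2\sqrt2$. It follows that $|A(\zeta)|=|B(\zeta)|$. The sixteen numbers $A(\zeta)$ form two orbits under multiplication by $\zeta$, so $\beta/\alpha$ is a power of $\zeta$. Then the generalized kernel of $x$ on $\g^-$ is at most $V_1^{\otimes4}$, and the kernel has dimension at most $6$. This is a contradiction.

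For $E_8(b_4)$ we have $\g^s=E_7+A_1$, $\g^-=\C^{56}\otimes\C^2$ and $x=x'+e_0$. Here $x'$ lies in $\Spec\Pa(E_7,E_7(a_1))=\C^6/W(D_6)$, the quotient of the subregular sheet. Take $x'$ with parameter $(1,\omega,\omega^2,0,0,0)$. Its semisimple part has centralizer $\slf_6+\C^2$ and has kernel $\Lambda^3\C^6$ on $\C^{56}$. Its nilpotent part has Jordan type $(5,1)$. So $x'+e_0$ has an $8$-dimensional kernel on $\g^-$ and is flat. For degree reasons it is the point $\phi=1$.

Let $g\in\z^+$ be the element of weight $6$ given by the differential of the fourth power sum $p_4$ on $\C^6$. Near our point, local coordinates are the first three coordinates $a_1,a_2,a_3$ and the $W(D_3)$-invariants of the others. The differential of $a_1+a_2+a_3$ is a multiple of $\varpi=\operatorname{diag}(1,1,1,1,1,-5)$. Those of $a_i-a_j$ lie in the center $\C^2$, and the remaining ones are nilpotent. The derivative of $p_4$ along $(1,1,1,0,0,0)$ is $12$, so $g$ has a nonzero $\varpi$-component. Hence $g$ is invertible on $\z^-$ at $\phi=1$.

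Finally, $\z^-$ has a basis $y_j,e_0y_j$ with $j=4,10,14,20$. So $g^2y_4=\kappa\phi y_4+\kappa'e_0y_{14}$. If $\kappa=0$, then $g^2e_0y_4=0$, which is impossible. Thus $\phi y_4\in[\z^+,\z^-]$.

\emph{Step 3.} Consider the next four rows, with $A_3+A_2$ in $E_7$. Let $\kf$ be the centralizer of $Q^\circ$. The only odd generator is the coordinate $t$ on the center of $\kf$, and we take $I=(t)$.

For $A_4$ we have $\kf=\slf_5+\C$. The algebra $\g$ contains copies of $\C^5$ or its dual with central weights $2$ and $3$. So the characteristic polynomial $z^5+\ldots+\phi z+\psi$ vanishes at $\pm2t$ and $\pm3t$, for some signs. Subtracting gives $t\phi\in I^2$.

For $D_5+A_2$ and $A_3+A_2$, let $f_1,f_2$ be the components of $f$ in the two simple factors. Let $a,b$ be the coordinates of $x$ along them, and let $\beta$ be the coordinate of degree $6$ on $\slf_3$. The algebra $\g$ contains $\C^3$ and $U\otimes\C^3$, up to duals, with central weights in the ratio $2:1$. Here $U$ is the vector module of $\so_{10}$ or $\so_6$, and it contains $V_0$. Lemma \ref{Lem:det} for these two blocks $V_2$ gives $tb,\beta\in(t^3)$.

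For $D_5+A_2$, the summand $\C^{16}\otimes\C^3$ contains $V_2\subset V_4\otimes V_2$. On this block $af_1+bf_2$ compresses to $(3a-b)f/2$. Hence also $ta\in(t^3)$. For $A_3+A_2$, the summand $\C^4\otimes\C^3$ contains $V_1$, and the compression is $(5a-2b)f/3$. Hence $5a-2b\in I^2$, so $b$ is a generator.

For $D_7(a_2)$ we have $\kf=\so_{14}+\C$, with Jordan type $(9,5)$. The algebra $\g$ contains the vector module and a half-spin module. Lemma \ref{Lem:two} gives $t\chi(0)\in I^2$, so we must show that $\chi(0)$ is a generator. If it is not, take a point where only the generator of degree $8$ is nonzero. At this point $\mu=0$ and $\nu=(\alpha,i\alpha,0)$ with $\alpha\neq0$. Then $x$ is invertible on the half-spin module, contrary to flatness.

\emph{Step 4.} In the remaining cases $\Pa$ is a quotient of the algebra for the same orbit in $E_6$ or $E_7$. For $A_3+A_2$ and $E_6(a_1)$, the weights show that the generator found above remains a generator. For $E_6(a_3)$, the three generators of degree $4$ survive. They include $w$ and an odd generator, because $\slf_6+\slf_2$ accounts for only two of them. For $E_7(a_4)$, one even generator is lost, so one of the two found in Step 1 survives.
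\end{proof}

\subsection{Nonabelian component groups}\label{SS:Sn}
\begin{longtable}{|l|l|l|l|l|}
\caption{Orbits with $\Gamma=S_n$, $n\geqslant3$}\label{T:3}\\ \hline
$\g$&$e$&$n$&weights&ranks\\ \hline
$G_2$&$G_2(a_1)$&3&$2^3$&1,1\\
$E_7$&$E_7(a_5)$&3&$2^6$&2,3,3\\
$E_8$&$E_8(b_5)$&3&$2^4,6^2,10$&3,4,4\\
$F_4$&$F_4(a_3)$&4&$2^6$&1,1,2\\
$E_8$&$E_8(a_7)$&5&$2^{10}$&1,1,2,2\\ \hline
$E_6$&$D_4(a_1)$&3&$0^2,2^3$&1,2,2\\
$E_7,E_8$&$D_4(a_1)$&3&$2^3$&1,1\\
$E_8$&$E_8(a_6)$&3&$2^3,6^3$&2,3,3\\
$E_8$&$E_8(b_6)$&3&$2^4,4$&2,2,1\\ \hline
\end{longtable}

\begin{Lem}\label{Lem:Sn}
Let an $S_n$-module $\cf$ contain linearly independent vectors $u_s$, indexed by the transpositions and permuted by conjugation. Let $B$ be the quotient of $S(\cf)$ by the elements $u_s(y-sy)$, $y\in\cf$. Then $B$ is reduced, and $\Spec B$ is the union, over the Young subgroups $K$, of the spaces
$$L_K=\{x\in(\cf^*)^K\mid u_s(x)=0\text{ for }s\notin K\}.$$
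\end{Lem}
\begin{proof}
The relations vanish on every $L_K$. Let $m_K$ be the product of the $u_s$ over a minimal set of transpositions generating $K$. It does not depend on this set, because $u_{ij}u_{ik}=u_{ij}u_{jk}$. We have $m_K(y-ky)=0$ for $k\in K$, and $u_sm_K=m_{\langle K,s\rangle}$ for $s\notin K$. So every element of $B$ is a sum $\sum m_Kp_K$, where $p_K$ lies in a fixed complement to the ideal of $L_K$. If $K$ is minimal with $p_K\ne0$, then this sum is nonzero on $L_K$.
\end{proof}

When the $u_s$ span $\cf$, we write $\Kc_n$ for $\Spec B$.

\begin{Prop}
The orbits of Table \ref{T:3} are ordinary.
\end{Prop}
\begin{proof}
We use the nondegenerate $\Gamma$-invariant form $\langle a,b\rangle=(a,(\operatorname{ad}f)^2b)$ on $\g^e(2)$. Suppose the triple of $e=e'+e_0$ is a sum of two commuting triples. After rescaling the form, both $\langle e_0,e_0\rangle$ and $\langle e_0,e\rangle$ equal the Dynkin index of $e_0$.

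\emph{Step 1.} In the first five rows $e$ is distinguished. For a transposition $s$, the algebra $\g^s$ has a long root $\slf_2$ as a factor. Let $u_s\in\g^e(2)=\cf(2)$ be the component of $e$ in it. The orbit of $e-u_s$ has codimension $2$, so Lemma \ref{Lem:slice}(3) gives $u_sI_s=0$.

We check that the $u_s$ are independent. For $n=3$ it is enough that they are distinct and have nonzero sum. They are distinct because $[u_s,f]$ determines $s$, and the sum pairs nontrivially with $e$. For $n=4,5$ the sum is a multiple of $e$, and $\langle e,e\rangle=12,40$. So the sum is $e/2$ or $e/4$, respectively. Distinct commuting transpositions give orthogonal vectors. Hence $\langle u_s,u_t\rangle=-1/8$ for the other pairs, and the Gram matrix is diagonally dominant.

Thus $\Pa$ is a quotient of $B$. The $\Gamma$-orbits of components of $\Kc_3,\Kc_4,\Kc_5$ have dimensions $(1,1)$, $(1,1,2)$, $(1,1,2,2)$. For $E_7(a_5)$ and $E_8(b_5)$ put $r=\dim\cf^\Gamma$. Then $L_{S_3},L_{S_2},L_1$ have dimensions at most $r,r+1,r+1$. Comparison with the ranks of the sheets gives $\Pa=B$.

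\emph{Step 2.} For $D_4(a_1)$ in $E_6$ take $\kf=\so_8+\C^2$. The three $8$-dimensional modules occur in $\g$, with central weights $t_1,t_2,t_3$ of sum zero. On each of them $e$ has Jordan type $(5,3)$. On the $i$-th module the $\so_8$-part of $x$ has eigenvalues $(\mu_i,\mu_i,\mu_j+\mu_k,\mu_j-\mu_k)$. Put $u_i=t_i^2-\mu_i^2$. Lemma \ref{Lem:two} gives $u_it_i=u_i(\mu_j^2-\mu_k^2)=0$, and so $u_i(u_j-u_k)=0$. As in Step 1, $\Pa=B$. In $E_7$ and $E_8$ we get the same relations with $t_i=0$.

\emph{Step 3.} For $E_8(a_6)$ and a transposition $s_1$ we have $\g^{s_1}=\so_{16}$, with Jordan type $(11,5)$. The element $x_2\in\z^+$ of Lemma \ref{Lem:two} acts on $\g^-=\C^{32}\otimes\C^4$ through $\C^4$. Let $u_1\in\Pa$ be an $s_1$-invariant lift of $\det(x_2|_{\C^4})$, which is proportional to $(\mu_1^2-\mu_2^2)^2$. The Cayley--Hamilton theorem and Lemma \ref{Lem:conormal} give $u_1(y-s_1y)\in I_{s_1}^2$. By parity this element lies in $I_{s_1}^3$. Let $u_2,u_3$ be the conjugates of $u_1$.

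Take $\mu=(1,i)$ and $\nu=(\alpha,i\alpha,\beta,i\beta)$. The eigenvalues on $\g^-$ are proportional to $i^a+i^b+i^c\alpha+i^d\beta$ with $a+b+c+d$ even. For $(\alpha,\beta)=(1-2i,1+2i)$ the element is semisimple. Twelve eigenvalues vanish, because $\alpha+\beta=2$ and $\alpha+i\beta=-1-i$. For $\alpha=\beta=1$ the nilpotent part has type $(3,1)$ in both factors of $\gl_4^2$. The generalized kernel is $\Lambda^2\C^4\otimes\Lambda^2\C^4=(2V_2)^{\otimes2}$, so the kernel again has dimension $12$.

Both points therefore lie in $\Spec\Pa$. They span different lines in the subspace where the generators of degree $4$ vanish. This subspace contains at most one $\Gamma$-fixed line, so one of the points is moved by $s_2$ and $s_3$. At that point $u_2=u_3=0\neq u_1$. Hence the $u_i$ are independent in $\cf$. So $\gr_\m\Pa$ is a quotient of $B$, and $\Pa$ is bounded by $4q^3+q^2$.

The space $\cf(2)$ is the permutation module, say with basis $a_i$. For degree reasons $u_1(a_2-a_3)$ is a multiple of $(a_2-a_3)^3$, so we may choose the lift so that it is zero. A component stable under a $3$-cycle then satisfies $u_1=u_2=u_3=0$ or $a_1=a_2=a_3$. The second locus has dimension at most $2$, as one sees in $B$. So at most one $3$-dimensional component is stable under a $3$-cycle. The two sheets of rank $3$ thus give at least four components, as required.

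\emph{Step 4.} For $E_8(b_6)$ we have $e=e'+u_1$, where $e'$ is of type $A_7$ and $\af$ has Dynkin index $4$. The eigenspaces of $H$ of weights $1,2,3$ are $\Lambda^3\C^8$, $(\Lambda^2\C^8)^*$ and $\C^8$, and the bracket of the first two is the contraction. Take a basis $v_0,\ldots,v_7$ with $e'v_i=v_{i+1}$. Then $e'$ kills the trivector
$$v_{147}-v_{156}+v_{246}-2v_{237}-v_{345}$$
and the form $(v_a,v_b)\mapsto(-1)^a\delta_{a+b,5}$. Their contraction is $-3v_7$. So the only vector with $m=3$ is not needed as a generator of $\g^{e'}$. Lemma \ref{Lem:slice}(3) gives $u_iI_{s_i}=0$, and the $u_i$ are independent as in Step 1. Put $u=u_1+u_2+u_3$.

For a $3$-cycle $\tau$ we have $\g^\tau=E_6+\slf_3$. The component $d$ of $e$ in $\slf_3$ is regular, of index $4$. If $u$ were proportional to $d$, pairing with $e$ would give $u=3d$. Then $\langle u_i,u_j\rangle=4$ for all $i,j$, and the form would be degenerate. So the generators are the $u_i$, $d$, and an element $\delta$ of degree $6$ that transforms by the sign.

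Let $x_0$ be the $\slf_3$-component of $x$. Both $x_0$ and $x_0^2-\frac13\operatorname{tr}x_0^2$ lie in $\z^+$, and $\g^-$ is a sum of copies of $\C^3$ and its dual. So Lemma \ref{Lem:conormal} gives $dI_\tau\subset I_\tau^2$. Put $y_\pm=u_1+\omega^{\pm1}u_2+\omega^{\mp1}u_3$. Then $dy_\pm$ is a multiple of $y_\mp^2=uy_\pm$. After adding a multiple of $u$ to $d$ we obtain
$$u_i(u_j-u_k)=u_i\delta=d(u_i-u_j)=0\qquad(\{i,j,k\}=\{1,2,3\}).$$
In the algebra with these relations, $(y_+,y_-)$ is the ideal of one of the four lines in $\C[\Kc_3]$. The quotient by it is $\C[u,d,\delta]/(u\delta)$. So this algebra has $\ell\leqslant2q^2+3q$, and it is the reduced algebra of two planes and three conjugate lines. By the ranks of the sheets it equals $\Pa$.
\end{proof}

\section{The fourteen orbits}\label{S:14}
\subsection{A nilpotent generator}
For the six rigid orbits, in the order of Table \ref{T:14}, let $e'$ be $A_1$, $A_2+\widetilde A_1$, $2A_2+A_1$, $2A_2+A_1$, $A_4+A_3$, $A_4+A_3$. For six more orbits $e'$ is given in Table \ref{T:m}.

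\begin{longtable}{|l|l|l|l|l|l|l|}
\caption{Pairs $(e,e')$, with the weights on $\cf_e$ and $\cf_{e'}$}\label{T:m}\\ \hline
$\g$&$e$&$\cf_e$&$e'$&$\cf_{e'}$&$J$&$r$\\ \hline
$E_6$&$A_3+A_1$&$0,2$&$2A_2+A_1$&--&$V_4+V_2$&0\\
$E_7$&$D_6(a_2)$&$2^3$&$A_5+A_1$&$2$&$V_8+V_4$&1\\
$E_8$&$E_7(a_2)$&$2^2,6,10$&$E_6+A_1$&$2,10$&$V_{16}+V_8$&0\\
$F_4$&$C_3(a_1)$&$2^3$&$\widetilde A_2+A_1$&$2$&$V_4$&1\\
$E_8$&$E_7(a_5)$&$2^6$&$E_6(a_3)+A_1$&$2^3$&$V_8+V_6+2V_4$&2\\
$E_8$&$E_6(a_3)+A_1$&$2^3$&$D_5(a_1)+A_2$&$2$&&1\\ \hline
\end{longtable}

For all twelve pairs, $S'\cap\overline{Ge}$ is the non-normal $\operatorname{SL}_2$-surface $m$ of \cite{F1}. In particular, we are in the situation of Subsection \ref{SS:slice}, and some vector of type $(1,3)$ does not vanish at $x$. Its coefficient $c_g$ is a nonzero scalar, so $w^2=0$ by Lemma \ref{Lem:slice}(2).

\begin{Prop}\label{Prop:m}
For the six rigid orbits $\Pa$ is bounded by $2$. For the orbits of Table \ref{T:m}, the ideal $w\Pa$ is cyclic over a quotient of $\Pa(\g,e')$. Moreover, $w$ is one of $r+1$ generators of degree $4$ that are all annihilated by $w$. In the first three rows $\Pa$ is bounded by $q+1$, $q^2+q$ and $q^3+q^2$, respectively.
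\end{Prop}
\begin{proof}
For the rigid orbits and for the first row, $\g^{e'}$ is generated in weights $0$ and $1$, see \cite{dG}. So $\Pa$ is generated by $w$ and elements of degree at most $3$. Hence $w$ is the generator of degree $4$. This settles the rigid orbits, where $\dim\cf=1$.

We claim that in Table \ref{T:m} the algebra $\g^{e'}$ is generated by $\af$, a vector of type $(1,3)$, and vectors with $m\leqslant1$. Outside the first row, at most $r$ of the latter have type $(3,1)$.

In the first five rows $\g=\f\oplus G_2\oplus(J\otimes\C^7)$, with $\f=A_2,C_3,F_4,A_1,F_4$. Here $e'=e_1+e_2$, where $e_2$ is a long root vector of $G_2$, and $\af\subset G_2$. The element $e_1\in\f$ is regular, except in the fifth row, where it is of type $F_4(a_2)$. The table shows its Jordan blocks on $J$. The centralizer of $e_2$ in $G_2$ is generated by $\af$ and a module $Z$ of type $(1,3)$. We have $\C^7=(V_1\otimes V_1)\oplus(V_0\otimes V_2)$, so a block $V_n\subset J$ contributes the types $(n\pm1,1)$ and $(n,2)$. Now $Z$ maps $\C^7(-1)$ onto $\C^7(0)$ and kills $\C^7(1)$. So it takes the module of type $(n-1,1)$ onto that of type $(n,2)$. This proves the claim in these rows.

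In the last row $\g=G_2\oplus F_4\oplus(\C^7\otimes N)$ with $\dim N=26$. Here $e'=e_1+e_2$, with $e_1$ regular in $G_2$ and $e_2$ of type $A_2+\widetilde A_1$. The centralizer of $e_2$ in $F_4$ is generated by $\af$ and a module $Z$ of type $(1,3)$. As a module over it, $(\C^7\otimes N)^{e'}$ is $N$ with the weights raised by $6$. The quotient $N/e_2N$ consists of the $\af$-modules $V_1,V_2,V_3,V_0$, in weights $-3,-2,-1,0$. We have $Z\subset F_4(1)=\C^3\otimes\C^2$. This space maps $N(-3)=\C^2$ to $N(-2)=\C^3$ by contraction, and $N(-2)$ to $N(-1)=\Lambda^2\C^3\otimes\C^2$ by the exterior product. Applying the highest vector of $Z$ shows that $V_2$ and $V_3$ are generated by $V_1$. This proves the claim.

Let $I$ be generated by $w$ and the $c_g$ of the Lie generators with $m=1$. Then $wI=0$. Modulo $w$ we may write $E=\xi^2$, $H=2\xi\eta$, $F=-\eta^2$. The $\af$-module generated by $g$ then maps to $c_g$ times the binary forms of degree $m$. So the image of $\C[S']$ lies in the Poisson subalgebra of $(\Pa/I)[\xi,\eta]$ of polynomials without linear terms. Taking the constant term gives a graded homomorphism $\Pa(\g,e')\to\Pa/I$. It is onto by Lemma \ref{Lem:slice}(1).

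Outside the first row, $\dim\cf_e(2)=1+r+\dim\cf_{e'}(2)$. So $w$ and the $r$ coefficients of type $(3,1)$ are independent in $\cf_e$. The bounds follow from the chain $0\subset w\Pa\subset\Pa$.
\end{proof}

\subsection{The orbit $D_7(a_1)$}
\begin{Prop}\label{Prop:D7}
For $D_7(a_1)$ in $E_8$, the algebra $\Pa$ is bounded by $q^3+q^2+q$.
\end{Prop}
\begin{proof}
Take $\kf=\so_{14}+\C$, with Jordan type $(11,3)$. The center acts by $t$ on the vector module and by $t/2$ on the half-spin module $\C^{32}\otimes\C^2$. In Lemma \ref{Lem:two} write $\chi(z)=z^2-u$, so that $tu=t^3$. The weights on $\cf$ are $0,2,2,6$. Hence $\theta$, which has degree $10$, is divisible by $t$.

Put $R=\Pa/(u,t^2)$ and $R'=R[\mu]/(\mu^2)$. The operator $2x_2$ makes $\C^2_R$ a free $R'$-module of rank one, and $k$ acts on it as a multiple of $\mu$. So $x+t/2$ acts on $\C^{32}_{R'}$ as $x'+(\mu+t)/2$. Here $x'$ lies in the Kostant slice of $\so_{12}$ and has eigenvalues $(\mu,\nu_0,\ldots,\nu_4)$.

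Over the Kostant slice, the module with minuscule highest weight $\varpi$ is the algebra of $W_\varpi$-invariant functions on the Cartan subalgebra, and the tautological element acts as multiplication by $\varpi$, see \cite{Pa}. So the cokernel of our operator is an $R'$-algebra generated by elementary symmetric functions $\sigma_1,\ldots,\sigma_6$. The relations are $\sigma_1=c:=-(\mu+t)$, $\sigma_6=\rho:=\mu\theta$ (after rescaling $\theta$), and
\begin{gather*}
2\sigma_2-c^2=s_1,\quad 2\sigma_4+\sigma_2^2-2c\sigma_3=s_2,\quad 2\rho+2\sigma_2\sigma_4-\sigma_3^2-2c\sigma_5=s_3,\\
2\rho\sigma_2+\sigma_4^2-2\sigma_3\sigma_5=s_4,\quad 2\rho\sigma_4-\sigma_5^2=s_5.
\end{gather*}
The $s_i$ are the coefficients of the characteristic polynomial of $x'$, and they lie in $R$. Note that $c^2=2\mu t$ and $c^3=c\rho=0$.

Put $a_0=s_1/2$, $b_0=(s_2-a_0^2)/2$, $X=\sigma_3$, $Y=\sigma_5$. Then $\sigma_2=a:=a_0+\mu t$ and $\sigma_4=b+cX$, where $b=b_0-a_0\mu t$. The remaining relations read
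$$X^2=2acX-2cY+\alpha,\qquad XY=bcX+\beta,\qquad Y^2=\gamma,$$
where $\alpha=2\rho+2ab-s_3$, $2\beta=2a\rho+b^2+c^2\alpha-s_4$ and $\gamma=2b\rho-s_5$.

By flatness the cokernel is free of rank $6$ over $R$. So $1,X,Y$ is a basis over $R'$. Expanding $X^2Y$ and $XY^2$ in two ways gives $\alpha=-2bc^2$, $\beta=0$, $\gamma=b^2c^2$. That is,
$$s_3=2\rho+2ab+2bc^2,\qquad s_4=2a\rho+b^2,\qquad s_5=2b\rho-b^2c^2.$$
The coefficients of $\mu$ must vanish, so
$$\theta=(a_0^2-3b_0)t,\qquad a_0\theta=a_0b_0t,\qquad b_0\theta=b_0^2t.$$
Put $\phi=a_0^2-4b_0$. Then $ta_0\phi=t\phi^2=0$ in $R$. The generators of $\Pa$ are $t,u,a_0,\phi$. Comparing degrees modulo $4$, we see that $ta_0\phi$ and $t\phi^2$ lie in $(tu,t^3)=(t^3)$. So $\gr_{(t)}\Pa$ is a quotient of $\C[t,u,a_0,\phi]/(tu,ta_0\phi,t\phi^2)$. The chain $(t\phi)\subset(t)$ gives the bound.
\end{proof}

\subsection{Induced families}
Let $\lf$ be a Levi subalgebra. Take a one-dimensional representation of a $W$-algebra of $[\lf,\lf]$ whose orbit induces to $Ge$, and let $\mathcal J$ be its primitive ideal. By \cite[Theorem 1.2.1 and Section 6]{L3}, there is a finite morphism $\z(\lf)^*\to\E$ that sends $\nu$ to a representation with primitive ideal $\Ind(\mathcal J\otimes\nu)$. Denote its image by $C(\lf,\mathcal J)$.

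We use the following standard fact. If all roots integral on $\lambda$ are roots of $\lf$, then normalized induction is a bijection between the primitive ideals of $U(\lf)$ and of $U(\g)$ with central character $\lambda$, and it does not depend on the parabolic subalgebra. Both sets are indexed by left cells of the integral Weyl group, see \cite{J}.

\begin{Lem}\label{Lem:ind}
If $C(\lf_1,\mathcal J_1)\subsetneq C(\lf_2,\mathcal J_2)$, then $\mathcal J_1$ is induced from a proper Levi subalgebra.
\end{Lem}
\begin{proof}
By \cite{L2}, a point of $\E/\Gamma$ is determined by its primitive ideal. So the morphism $\z(\lf_2)^*\to\E/\Gamma$ does not depend on the parabolic subalgebra, since this is true on a dense set.

Take a very general $\nu$ and write $\Ind(\mathcal J_1\otimes\nu)=\Ind(\mathcal J_2\otimes\nu')$. Let $\lambda_i$ be the central character of $\mathcal J_i$. After conjugating the second datum we have $\lambda_1+\nu=\lambda_2+\nu'$. Since $\nu$ is general, $\lf_2\subsetneq\lf_1$. Induction in stages and the fact above give $\mathcal J_1\otimes\nu=\Ind_{\lf_2}^{\lf_1}(\mathcal J_2\otimes\nu')$.
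\end{proof}

\begin{Prop}\label{Prop:ten}
For the orbits in the first five rows of Table \ref{T:14}, $\ell(\E)$ is at least the value in the table.
\end{Prop}
\begin{proof}
Each of the six rigid orbits has two one-dimensional representations, \cite{P2},\cite{PS}. For $A_3+A_1$ in $E_6$, \cite{BG} shows that $\E$ consists of a line and a point, and that the primitive ideal of the point is not induced.

Inducing this point from $E_6$ gives a curve for $D_6(a_2)$ in $E_7$ and a surface for $E_7(a_2)$ in $E_8$. Inducing it from $E_6+A_1$, with the trivial module of $A_1$, gives a curve for $D_7(a_1)$. Each sheet of rank $r$ also gives a family of dimension $r$, induced from a rigid orbit. By Lemma \ref{Lem:ind}, none of these families lies in a larger one.
\end{proof}

\subsection{The last four orbits}
Let $\tilde e$ be of type $F_4(a_3)$ or $E_8(a_7)$, so that $\Spec\Pa(\g,\tilde e)=\Kc_n$ with $n=4$ or $5$. We use the following commuting subalgebras $\kf,\f$ and Young subgroups $\Pi\subset S_n$.
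\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$e$&$\kf$&$\f$&$\Pi$\\ \hline
$C_3(a_1)$&$A_1$&$C_3$&$S_2$\\
$E_7(a_5)$&$A_1$&$E_7$&$S_2$\\
$D_6(a_2)$&$2A_1$&$D_6$&$S_2\times S_2$\\
$E_6(a_3)+A_1$&$G_2$&$F_4$&$S_3$\\ \hline
\end{tabular}
\end{center}
We have $\tilde e=e_1+\tilde e_2$ and $e=e_1+e_2$, with $e_1\in\f$ and $e_2,\tilde e_2\in\kf$. In the first three rows $\tilde e_2$ is regular and $e_2=0$. In the last row $\tilde e_2$ is subregular and $e_2$ is a long root vector. The group $\Pi$ is the component group of $\tilde e_2$ in the subgroup with Lie algebra $\kf$, and $\g^\Pi\subset\f+\kf$. The slice at $e_2$ to the orbit closure of $\tilde e_2$ is $V/\Pi$, where $V$ is the doubled reflection representation; for $G_2$ see \cite{F2}. By dimension, $e_1+V/\Pi$ is a component of $S\cap\overline{G\tilde e}$.

We need the following facts from \cite{N},\cite{L4},\cite{A}. A conical symplectic singularity has a universal graded Poisson deformation. Its base is a product of affine spaces, in which each codimension $2$ leaf of type $A_1$ contributes the line of deformations of its slice, with coordinate of degree $4$. This deformation is the associated graded of a universal filtered quantization over the same base. For the affinization of an orbit cover, the $G$-action and the moment map extend to both families. For $V/\Pi$ the quantizations are the spherical rational Cherednik algebras.

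\begin{Prop}\label{Prop:points}
Let $\Pi$ have $r$ orbits on $\{1,\ldots,n\}$. Then $\W^{ab}$ has generators $z_{ab}$ of degree $4$, indexed by unordered pairs of orbits, with the following property. The scheme $\E$ contains every $z\in\Kc_r$ such that $z_{ab}\in\{0,1\}$ whenever $a$ or $b$ is not a singleton. Permutations of the singletons act on the symbols of the $z_{ab}$ through $\Gamma$.
\end{Prop}
\begin{proof}
For a Young subgroup $K$ let $X_K$ be the affinization of the corresponding cover of $G\tilde e$. For a transposition $s$, the $A_1$-slice used in Subsection \ref{SS:Sn} has local monodromy $s$. So it lifts to $\C^2/\pm1$ in $X_K$ if $s\in K$, and to $\C^2$ otherwise. Transpositions from different blocks of $K$ give different leaves, because they are not conjugate in $K$. Let $\mathcal X$ be the deformation of $X_K$ in the directions of these leaves. The function $u_s$ is the Casimir of the slice. It is the deformation parameter for $s\in K$ and is zero otherwise. So the moment map identifies the base of $\mathcal X$ with $L_K\subset\Kc_n$.

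Let $\A_1$ be the quantization of $X_1$ with parameter zero; the group $S_n$ acts on it. Restricting the universal quantization of $X_K$ to an affine subspace, we get a filtered $\C[L_K]$-algebra $\A$ with $\gr\A=\C[\mathcal X]$ and with fiber $\A_1^K$ at $0$. Hamiltonian reduction at $e$, as in \cite{GG},\cite{L2}, gives a homomorphism $\W\to\A_\dagger$, where $\gr\A_\dagger=\C[\mathcal X\times_\g S]$.

Assume $K\supset\Pi$. Then $e_1+V/\Pi$ lifts isomorphically to a connected component of $X_K\times_\g S$. The corresponding direct factor $\mathcal H$ of $\A_\dagger$ is a family of quantizations of $V/\Pi$. Its fiber at $0$ is the algebra of $\Pi$-invariants in the Weyl algebra of $V$. Neither this fiber nor the map to it from $\W$ depends on $K$.

An affine function on $L_K$ is determined by its symbol and its value at $0$. So the quantization parameters of $\mathcal H$, measured from that fiber, are the $u_s$ with $s\in\Pi$. By \cite{BEG}, there is $\kappa$ such that the quantization with all parameters equal to $\kappa$ has a one-dimensional representation. Here $\kappa\neq0$, since the fiber at $0$ is simple.

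Let $y\in\f^{e_1}(2)$. A point $x\in L_K$ lies in $\f+\kf$, and the fiber of $\Spec\gr\mathcal H$ over it is obtained by conjugating its $\kf$-component. So $y$ restricts to the constant $(y,x)$ on this fiber. Lift $y$ to an element $\hat y\in\W$ invariant under the reductive centralizer of $e_2$ in $\kf$. That centralizer has no invariants of degrees $1,2,3$ in $\C[V]^\Pi$. Hence $\hat y$ maps to $(y,x)+\beta_y$ in $\mathcal H$, where the scalar $\beta_y$ does not depend on $K$.

We conclude that every $x\in\Kc_n$ with $u_s(x)=\kappa$ for $s\in\Pi$ gives a point of $\E$ at which $\hat y=(y,x)+\beta_y$. The functions $y$, together with these $u_s$, span $\g^{\tilde e}(2)^\Pi$. So there are affine combinations $z_{ab}$ of the $\hat y$ with values $u_{ij}(x)/\kappa$, where $i\in a$, $j\in b$. The resulting points are those in the statement. They span the affine space, and $\binom r2=\dim\cf$. So the $z_{ab}$ are generators. Permutations of singletons fix $e$, which gives the last claim.
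\end{proof}

\begin{Prop}\label{Prop:four}
For the first, third and fourth orbits above, $\Pa$ is bounded by $q+3$ and $\ell(\E)\geqslant q+3$. For $E_7(a_5)$ the same holds with $7q+4$.
\end{Prop}
\begin{proof}
Every quadratic relation of $\Pa$ is the leading term of a polynomial that vanishes on $\E$. So it vanishes on the direction of each line in $\E$. It is also annihilated by $\sum m_ip_i\otimes p_i$ for each affine dependence $\sum m_ip_i=0$, $\sum m_i=0$ between points of $\E$.

On the three coordinates of any triangle $abc$, Proposition \ref{Prop:points} gives the five points $000,100,010,001,111$. Hence $yy'=0$ in $\Pa$, for $y,y'\in\cf$, implies
\begin{equation}\label{eq:B}
\sum_{i\neq j}y_iy'_j=0,
\end{equation}
where $y_i,y'_i$ are the coefficients along the three sides. This bilinear form is nondegenerate.

\emph{The case $\dim\cf=3$.} Proposition \ref{Prop:m} gives $w\neq0$ and a plane $L\subset\cf$ with $w\in L$ and $wL=0$. For $D_6(a_2)$ we take them from $E_7$, where $\cf$ is the same. We claim that $w$ and its $\Gamma$-conjugate $w'$ are independent.

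For $C_3(a_1)$ and $E_6(a_3)+A_1$, let $1,2$ be the singletons and $0$ the other orbit. The $z_{12}$-axis lies in $\E$, so $w$ does not involve $z_{12}$. By (\ref{eq:B}), $w$ is a multiple of $z_{01}$ or of $z_{02}$.

For $D_6(a_2)$ apply Lemma \ref{Lem:two} to $\so_{12}$ with Jordan type $(7,5)$. The group $\Gamma$ changes the sign of $\theta$. Take a general point with $\mu_1=\mu_2$ and $\nu_0=\nu_1$. Its nilpotent part has type $(2,2),(2)$ in $\gl_4\times\gl_2$. Its generalized kernel on one half-spin module is $(V_2+3V_0)\otimes V_1$. The kernel has dimension $5$, so the point is flat on that module. Therefore, up to the sign of $\nu_1$, these points lie in $\Spec\Pa(E_7,e)$. The nilpotent element $w$ vanishes on them, so it is a multiple of $(\nu_0\pm\nu_1)^2$. The claim follows.

By (\ref{eq:B}) the plane spanned by $w,w'$ cannot have zero square, so $L+\C w'=\cf$. The chain $(ww')\subset(w)\subset(w,w')$ now shows that $\Pa$ is bounded by $q+3$, and that its Hilbert polynomial in the $z_{ab}$ is $1$. By Theorem \ref{Thm:Premet}, $\E$ contains a curve, which is therefore a line. At least three of the five points lie off this line.

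\emph{The case of $E_7(a_5)$.} Let $1,2,3$ be the singletons and $0$ the other orbit. The set in Proposition \ref{Prop:points} consists of seven lines and four isolated points. As above, we may assume that $w=z_{01}$. Proposition \ref{Prop:m} gives a $3$-dimensional space $L$ with $wL=0$. For $y\in L$, the triangles $012$ and $013$ give $y_{02}+y_{12}=y_{03}+y_{13}=0$. The four points with $z_{01},z_{23}\in\{0,1\}$ and all other coordinates zero give $y_{23}=0$. By symmetry,
$$z_{0i}^2=z_{0i}(z_{0j}-z_{ij})=0\qquad(1\leqslant i\neq j\leqslant3).$$
The relations $z_{ij}(z_{ik}-z_{jk})=0$, $\{i,j,k\}=\{1,2,3\}$, already hold in $\Pa(E_7,e)$, by Subsection \ref{SS:Sn}.

Put $I=(z_{01},z_{02},z_{03})$. Then $\Pa/I$ is a quotient of $\C[\Kc_3]$, and $I/I^2$ is the sum of the three modules $z_{0i}\C[z_{jk}]$. The ideal $I^2$ is spanned by the three products $z_{0i}z_{0j}$ and by $z_{01}z_{02}z_{03}$. So $\Pa$ is bounded by $4q+3q+4$.
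\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:14}]
Both $\W^{ab}$ and $\Pa$ are tensor products over the simple ideals of $\g$, so we may assume that $\g$ is simple. Outside Table \ref{T:14}, $e$ is ordinary by Section \ref{S:ord}, and Proposition \ref{Prop:red} applies. For the orbits in the table it applies by Propositions \ref{Prop:m}, \ref{Prop:D7}, \ref{Prop:ten} and \ref{Prop:four}.

For thirteen of these orbits, $w$ is a nonzero nilpotent element of $\Pa$. For $D_7(a_1)$ we have $\ell(\Pa)=q^3+q^2+q$, while no sheet through $e$ has rank $1$. So $\Pa$ is non-reduced in all fourteen cases.
\end{proof}

\end{document}
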